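\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Density Bound for 1-Gap-planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bae et al.\ that a $1$-gap-planar multigraph with $n\ge 3$ vertices and no homotopic parallel edges has at most $5n-10$ edges. The proof consists of two applications of Euler's formula, and it allows self-crossings, multiple crossings, and disconnected drawings. It also shows that triangle-free $1$-gap-planar graphs have at most $4n-8$ edges.
\end{abstract}

\section{Introduction}

A crossing in a drawing is easier to read if one of its two edges is briefly interrupted, a device known as \emph{edge casing}~\cite{EKMS}. Bae et al.~\cite{Bae} call a graph \emph{$k$-gap-planar} if it can be drawn and cased with at most $k$ interruptions on every edge. Their main extremal result is the tight bound of $5n-10$ on the number of edges for $k=1$, which they prove for multigraphs without homotopic parallel edges.

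Their proof follows an approach of Pach and T\'oth~\cite{PT} and of Bekos, Kaufmann, and Raftopoulou~\cite{BKR}: fix a largest crossing-free set $H$ of edges, and study how the other edges end in its faces. Most of the effort goes into showing that $H$ is a triangulation when the multigraph is extremal. This takes several structural lemmas, Sperner's Lemma, and a case analysis. Each remaining edge is then charged to one of the $2n-4$ triangles.

A second route is implicit in the work of Kaufmann et al.~\cite{DF}, although gap-planar graphs are not among their applications. Their Density Formula and their lemma on inner edge segments together give $m\le 5n-10+x-m_\times$ for a drawing with $m$ edges, $m_\times$ crossed edges, and $x$ crossings; and $x\le m_\times$ in a $1$-gap-planar drawing. This route requires a classification of the small cells of the drawing and an analysis of strips of quadrilateral cells. It also assumes that the drawing is connected and has no self-crossings and no empty lenses.

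In this paper we show that one needs to know neither the faces of $H$ nor the cells of the drawing. From~\cite{Bae} we keep the set $H$, the use of gap-free ends of edges, and the distinction between two types of edges crossing $H$. The new observation is that these ends, together with the subdivided edges of $H$, form a \emph{bipartite} plane multigraph. Euler's formula then yields the term $2n-4$ directly. We obtain the following.

\begin{itemize}
\item The bound $5n-10$ holds for $1$-gap-planar multigraphs, with no simplicity or connectivity assumption on the drawing (Theorem~\ref{thm:main}). The proof uses only Euler's formula and elementary plane topology.
\item Triangle-free $1$-gap-planar graphs have at most $4n-8$ edges (Corollary~\ref{cor:simple}). For bipartite graphs, this is a theorem of B\"ungener and Pfister~\cite{BP}.
\end{itemize}

Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:density} contains the proof, and Section~\ref{sec:concl} lists open problems.

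\section{Preliminaries and basic results}\label{sec:prelim}

Multigraphs are finite and have no loops. In a \emph{drawing}, vertices are distinct points, and edges are curves that join their endpoints and otherwise avoid the vertices. At every \emph{crossing}, exactly two branches meet, and they cross transversely. The two branches may belong to the same edge or to adjacent edges, and two edges may cross more than once. A drawing is \emph{$1$-gap-planar} if at every crossing one of the two branches can be declared a \emph{gap} so that no edge has more than one gap.

Two parallel edges are \emph{homotopic} if one can be deformed into the other with its endpoints fixed and its interior avoiding all vertices. We regard drawings as lying on the sphere, so the outer face plays no special role. This convention is immaterial for simple graphs, and it is necessary for multigraphs (see the note in Section~\ref{sec:lower}). For brevity, a drawing is \emph{admissible} if it is $1$-gap-planar and no two parallel edges are homotopic. It is \emph{minimal} if it is admissible and no admissible drawing of the same multigraph has fewer crossings.

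Every edge of a plane multigraph has two \emph{sides}, and each side belongs to one face. A \emph{disk face} is a face homeomorphic to an open disk, and a \emph{digon} is a disk face bounded by two parallel edges. If there are at least three vertices, every disk face other than a digon has at least three sides. We use Euler's formula in the following form.

\begin{lemma}\label{lem:euler}
A plane multigraph with $N$ vertices and $M$ edges has at least $M-N+2$ disk faces.
\end{lemma}
\begin{proof}
If there are $C$ components, connect them by $C-1$ bridges. The result has $(M+C-1)-N+2$ faces, all of them disks. At most $C-1$ of these border a new bridge, and the others are faces of the original multigraph.
\end{proof}

Suppose that two distinct edges $e$ and $h$ have a common endpoint $v$ and cross at a point $c$. They form an \emph{empty lens} if their subarcs from $v$ to $c$ bound a disk with no vertex in its interior. A standard exchange removes such a lens.

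\begin{lemma}\label{lem:lens}
A minimal drawing has no empty lens.
\end{lemma}
\begin{proof}
Otherwise, exchange the two subarcs between $e$ and $h$. The new edges only touch at $c$, so we can pull them apart there. Each is homotopic to the edge it replaces, since the disk contains no vertex. At all other crossings, keep the same branch as the gap. The edges $e$ and $h$ had at most two gaps in total, one of them at $c$, so they now have at most one in total. The new drawing is therefore admissible and has fewer crossings.
\end{proof}

\section{Density of 1-gap-planar graphs}\label{sec:density}

Let $G=(V,E)$ be a multigraph with $n\ge3$ vertices that has an admissible drawing. Fix a minimal drawing $\Gamma$ of $G$ and a choice of gaps. Partition $E$ into three sets:
\begin{itemize}
\item $H$ is a largest set of edges that cross neither each other nor themselves;
\item $R$ consists of the edges that cross some edge of $H$;
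\item $L$ consists of all remaining edges.
\end{itemize}
By the maximality of $H$, every edge of $L$ crosses itself. The proof rests on the following two estimates.

\begin{lemma}\label{lem:R}
We have $|R|\le 2n-4$.
\end{lemma}

\begin{lemma}\label{lem:HL}
We have $|H|+|L|\le 3n-6$.
\end{lemma}

We prove them in Sections~\ref{sec:R} and~\ref{sec:HL}. When $L=\emptyset$, Lemma~\ref{lem:HL} is just the usual bound for planar graphs.

\begin{theorem}[Bae et al.~\cite{Bae}]\label{thm:main}
If a multigraph with $n\ge3$ vertices and $m$ edges can be drawn $1$-gap-planar without homotopic parallel edges, then $m\le 5n-10$.
\end{theorem}

\begin{corollary}\label{cor:simple}
Let $G$ be a simple $1$-gap-planar graph with $n\ge3$ vertices and $m$ edges. Then $m\le 5n-10$, and if $G$ is triangle-free, then $m\le 4n-8$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:simple}]
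Adding the two lemmas gives $m=|H|+|L|+|R|\le 5n-10$.

If $G$ is simple, then every $1$-gap-planar drawing of $G$ is admissible. Moreover, $L=\emptyset$, since shortcutting an edge at a self-crossing would contradict the minimality of $\Gamma$. If $G$ is also triangle-free, then $(V,H)$ is a triangle-free simple plane graph. Hence $|H|\le 2n-4$, and $m\le 4n-8$ by Lemma~\ref{lem:R}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:R}}\label{sec:R}

A \emph{stub} of an edge $e\in R$ is a subarc of $e$ that runs from an endpoint of $e$ to a crossing with an edge $h\in H$, and whose interior contains neither a gap of $e$ nor a crossing with $H$. We call $h$ the \emph{host} of the stub, and the final crossing its \emph{tip}.

\paragraph{Choosing the stubs.}
We choose one stub for every $e\in R$ so that \emph{each side of each edge of $H$ is reached by at most one chosen stub}. Say that $e$ is of \emph{type 1} if it passes through the gap of some edge of $H$, and of \emph{type 2} otherwise.

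Let $e$ be of type 1. A crossing at which $e$ passes through a gap of $H$ splits $e$ into two subarcs, at least one of which contains no gap of $e$. Follow this subarc from its endpoint in $V$ to its first crossing with $H$, and choose the resulting stub. Its tip is not a gap of $e$, so it is the gap of the host. Thus every edge of $H$ hosts at most one stub of type 1.

Let $e$ be of type 2. Every crossing of $e$ with $H$ is a gap of $e$, so there is exactly one, say with $h$. It splits $e$ into two stubs, which reach $h$ from opposite sides. No second edge $e'$ of type 2 crosses $h$. Otherwise $e$ and $e'$, having both spent their gaps on $h$, would cross neither each other, nor themselves, nor any other edge of $H$. Then $(H\setminus\{h\})\cup\{e,e'\}$ would contradict the maximality of $H$. We can therefore choose for $e$ a stub that reaches $h$ from a side not used by a stub of type 1.

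\paragraph{Counting the stubs.}
Every crossing involves a gap, and the stubs have no gaps in their interiors. Hence the chosen stubs are simple, pairwise noncrossing arcs, and together with $H$ they form a plane drawing. Subdivide each $h\in H$ into two \emph{halves} by a new vertex $z_h$ at which all stubs hosted by $h$ end. If $h$ hosts two stubs, we do this by contracting the subarc of $h$ between their tips, which does not change the faces. We obtain a plane bipartite multigraph $B$, with vertex classes $V$ and $\{z_h:h\in H\}$, that has
\[
N=n+|H| \ \text{ vertices} \qquad\text{and}\qquad M=2|H|+|R| \ \text{ edges}.
\]

We claim that $B$ has no digon. The two edges of a digon would be consecutive around some $z_h$ and lead to the same vertex $v\in V$. They are not the two halves of $h$, since $h$ is not a loop. They are not two stubs, since two stubs reach $h$ from opposite sides. So they are a stub and a half of $h$. But then the stub and the subarc of $h$ from $v$ to its tip form an empty lens in $\Gamma$, contrary to Lemma~\ref{lem:lens}.

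As $B$ is bipartite, every disk face now has at least four sides. Lemma~\ref{lem:euler} gives $2M\ge4(M-N+2)$, or $M\le 2N-4$. That is,
\[
2|H|+|R|\le 2(n+|H|)-4,
\]
and $|R|\le 2n-4$ follows. \qed

\subsection{Proof of Lemma~\ref{lem:HL}}\label{sec:HL}

Every edge of $L$ spends its gap on a self-crossing. So it crosses itself exactly once, and no two distinct edges of $H\cup L$ cross. Pach, Tardos, and T\'oth~\cite{PTT} proved the bound $3n-6$ for all non-homotopic multigraphs on the sphere in which no two distinct edges cross. We give a direct proof of the case we need.

Resolve the self-crossing of each $e\in L$ so that $e$ splits into a simple arc $\bar e$ joining its endpoints and a closed curve $\ell_e$ disjoint from $\bar e$. The edges of $H$ and the arcs $\bar e$ form a plane multigraph $K$ on $V$ with $M=|H|+|L|$ edges. The curve $\ell_e$ lies in the face of $K$ on one side of $\bar e$; call this side \emph{spare}. That face is not a disk. Otherwise $\ell_e$ could be contracted inside it, so $e$ would be homotopic to $\bar e$, and replacing $e$ by $\bar e$ in $\Gamma$ would give an admissible drawing with fewer crossings.

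Assign to every disk face of $K$ its own sides. A digon cannot be bounded by two edges of $H$, as these would be homotopic. It therefore has some arc $\bar e$ on its boundary, and we assign to it the spare side of $\bar e$ as well. No side is assigned twice, because a spare side belongs to no disk face and can only go to the face on the other side of the same arc. Every disk face receives at least three sides, so Lemma~\ref{lem:euler} gives $2M\ge 3(M-n+2)$, or $M\le 3n-6$. \qed

\subsection{Lower bound constructions}\label{sec:lower}

Theorem~\ref{thm:main} is known to be tight, for multigraphs whenever $n\ge5$ and for simple graphs whenever $n\ge20$~\cite{Bae}. We recall the smallest of these examples. Draw a $5$-cycle along the equator, and draw all five of its diagonals in each hemisphere. The diagonals in one hemisphere cross in a cyclic pattern, so each can take its crossing with the next as its gap. The two copies of a diagonal together separate the other three vertices, so they are not homotopic. This is an admissible drawing with $15=5n-10$ edges.

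\medskip\noindent\textbf{Note:}
In~\cite{Bae}, homotopy is defined in $\mathbb{R}^2$, but it has to be read on the sphere for the multigraph bound to hold. Indeed, double one edge of the $5$-cycle above, and place the point at infinity between the two copies. In the plane, these copies enclose three vertices and so are not homotopic, yet the drawing has $5n-9$ edges.

\section{Conclusions and open problems}\label{sec:concl}

We derived the bound $5n-10$ as the sum of the edge bounds for planar and for bipartite planar graphs. Two questions suggest themselves.

\begin{enumerate}[(i)]
\item Bae et al.~\cite{Bae} ask for a tight bound for $2$-gap-planar graphs. With two gaps per edge, an edge of $R$ need not have a stub at all. Can the bipartite multigraph $B$ be adapted to this setting?
\item The bound $4n-8$ is tight up to an additive constant, already for bipartite graphs~\cite{BP}. What is the exact maximum number of edges in a triangle-free $1$-gap-planar graph?
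\end{enumerate}

\end{document}
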